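\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{{\rm e}}
\renewcommand{\i}{{\rm i}}
\renewcommand{\d}{{\rm d}}
\renewcommand{\Re}{{\rm Re\,}}
\renewcommand{\Im}{{\rm Im\,}}
\newcommand{\ccf}{C_{\rm c}^\infty}
\newcommand{\wf}{{\rm WF}}
\newcommand{\supp}{{\rm supp\,}}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Stationary Hadamard states in arbitrary static external potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

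\begin{document}
\maketitle

\begin{abstract}
We determine when the charged Klein-Gordon field in smooth static external potentials has a stationary Hadamard state. No condition is imposed on the size of the potentials, on their behaviour at infinity or on the sign of the energy. A regular stationary state exists if and only if the commutator function is the Fourier transform in time of a measure. A Hadamard one exists if and only if, in addition, the part of this measure whose sign is opposite to that of the frequency decays rapidly, locally in space. The second condition is automatic for bounded electric potentials. For a class of overcritical potentials containing those studied by Wrochna, the two conditions reduce to local boundedness of the classical solutions. Finally, we show that a constant electric field admits a stationary Hadamard state in two or more spatial dimensions, but admits none in one dimension, or in three dimensions with a parallel magnetic field.
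\end{abstract}

\section{Introduction}

A field in a static external potential has a time translation symmetry, and one would like to quantize it in a state which respects that symmetry. A second requirement, inherited from quantum field theory on curved spacetimes, is the \emph{Hadamard condition} \cite{KW91,Rad96}, which makes it possible to renormalize the current and the stress-energy tensor. The two requirements go together when the energy is positive: H.~Sahlmann and R.~Verch showed that ground and KMS states on stationary spacetimes are Hadamard \cite{SV00}.

For external potentials, M.~Wrochna proved that the Hadamard condition follows from a \emph{static asymptotic spectral condition}, that is, from one-sided bounds on the frequency supports of the two-point functions \cite[Theorem 2.8]{Wro12}. This settles the case of the Dirac field for all smooth static potentials. His treatment of the Klein-Gordon field rests on the Krein space theory of \cite{LNT08}. It requires a mass gap and an electric potential which is subcritical up to a relatively compact term. Moreover, in the overcritical case his positive and negative frequency solutions add up to the commutator only modulo a smooth term.

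Later work has extended the Dirac result to Coulomb potentials \cite{BWW25} and has treated stationary scalar fields of positive energy in great generality \cite{San13,DS18}. Hadamard states which need not be stationary can be constructed without positivity of the energy \cite{FNW81,GW14}. There are also negative results for particular backgrounds. B.~Kay and R.~Wald used superradiance to rule out invariant Hadamard states on Kerr spacetime \cite{KW91}, and the in-vacuum of a constant electric field in $1+1$ dimensions is not Hadamard \cite{GKS12}. To our knowledge, the following question has remained open: \emph{For which static potentials does the Klein-Gordon field have a stationary Hadamard state?} We answer it for all smooth static potentials, in terms of the classical commutator function alone.

The paper is organized as follows.

In Section \ref{s2} we introduce spectral densities of bi-solutions, which replace the functional calculus in Krein spaces. We show that the spectral condition of \cite{Wro12}, taken modulo smooth terms, is also necessary for the Hadamard property of a stationary state (\emph{Theorem \ref{sharp}}).

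Section \ref{s3} contains the main result (\emph{Theorem \ref{main}}). It gives necessary and sufficient conditions for the existence of a regular stationary state, of a stationary Hadamard state, of a state with one-sided frequency supports, and of a distinguished smallest state. The non-existence statements are not restricted to quasi-free states, while the states we construct are pure and quasi-free.

Section \ref{s4} deals with overcritical potentials. If the electric potential is bounded, the existence of any regular stationary state implies that of a Hadamard one (\emph{Theorem \ref{bounded}}). Sauter steps of arbitrary height are an example. Under a finite index assumption, which holds for all Klein-Gordon potentials of \cite{Wro12}, a stationary Hadamard state exists exactly when the classical solutions are locally bounded (\emph{Theorem \ref{index}}).

In Section \ref{s5} we apply the criterion to a constant electric field (\emph{Theorem \ref{constant}}). Here stationary states always exist, and none has one-sided frequency supports. Whether one of them is Hadamard depends on the transverse motion. Section \ref{s6} contains an outlook, and Appendix \ref{app} collects the facts on parabolic cylinder functions that we use.

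\subsection{Notations}

Points of Minkowski space are denoted $(t,x)\in\R^{1+d}$, $d\geq1$. The functions $V,A_1,\dots,A_d,m$ on $\R^d$ are real, smooth and otherwise arbitrary. We set
\[
\epsilon^2:=-\sum_{j=1}^d(\partial_j-\i A_j)^2+m^2,\qquad P:=(\partial_t-\i V)^2+\epsilon^2,\qquad P(E):=\epsilon^2-(E-V)^2 .
\]
The letter $E$ always denotes a frequency. We write $\jb E=(1+E^2)^{1/2}$, $D_t=-\i\partial_t$ and $(\tau_sF)(t,x)=F(t-s,x)$. The Fourier transform in time is $\hat F(E)=\int\e^{-\i tE}F(t)\d t$. The $L^2$ pairing $(\cdot|\cdot)$, on $\R^d$ or on $\R^{1+d}$, is antilinear in the first argument.

For $r=0,1,2,\dots$ we put $B_r=\{x\in\R^d:|x|<r\}$. Operators are identified with their kernels, and $\|Q\|_r$ is the norm of $\one_{B_r}Q\one_{B_r}$ on $L^2$. The positive and negative parts of a bounded self-adjoint operator $T$ are $T_\pm=(|T|\pm T)/2$.

We denote by $\mathcal B(\R)$ the space of Fourier transforms of finite complex measures on $\R$. Its analogue $\mathcal B(\R_{\rm disc})$ for the discrete group $\R$ is a Banach algebra under pointwise multiplication. It contains all positive definite functions, and a matrix element $(\xi|U_t\eta)$ of a unitary representation has norm at most $\|\xi\|\|\eta\|$ in it \cite{Eym64}. \emph{Eberlein's theorem} states that the continuous elements of $\mathcal B(\R_{\rm disc})$ belong to $\mathcal B(\R)$ \cite[Theorem 1.9.1]{Rud62}.

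\section{Hadamard condition and spectral densities}\label{s2}

\subsection{Causal propagator and states}

Let $G=G_{\rm ret}-G_{\rm adv}$ be the causal propagator of $P$, see \cite{BGP07}. Its kernel is $G(t-t',x,x')$, where $G(t)f$ is the solution with Cauchy data $(0,f)$, and $\i G$ is Hermitian. The solutions with Cauchy data in $\ccf$ are the functions $\phi=GF$ with $F\in\ccf(\R^{1+d})$. For any smooth solution $\phi'$, Green's formula gives
\begin{equation}\label{green}
\i(F|\phi')=\Big[((D_t-V)\phi|\phi')+(\phi|(D_t-V)\phi')\Big]_{t=0}.
\end{equation}
In particular, if $F$ is chosen so that $\phi(t)=G(t)f$, then
\begin{equation}\label{fF}
(f|G(t)f)=(F|G\tau_{-t}F).
\end{equation}

By a \emph{bi-solution} we mean a distribution $u\in\mathcal D'(\R^{1+2d})$ such that the operator with kernel $u(t-t',x,x')$ satisfies $Pu=uP=0$. It is \emph{positive} if $(F|uF)\geq0$ for all test functions $F$. Let $(\xi,k,k')$ be dual to $(t,x,x')$ and let $K^\pm:=\{\pm\xi>0\}$. By microlocal ellipticity,
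\begin{equation}\label{char}
\wf(u)\subset\{\xi^2=|k|^2=|k'|^2\}\subset K^+\cup K^- .
\end{equation}
Hence $(f|u(t)g)$ is a smooth function of $t$ for $f,g\in\ccf(\R^d)$ \cite[Theorem 8.2.12]{Hor83}.

\begin{definition}
A pair of (stationary) \emph{two-point functions} is a pair of positive bi-solutions $\Lambda_\pm$ with $\Lambda_+-\Lambda_-=\i G$. It is \emph{Hadamard} if $\wf(\Lambda_\pm)\subset K^\pm$.
\end{definition}

As $K^+$ and $K^-$ are disjoint, this is equivalent to $\wf(\Lambda_\pm)=\wf(G)\cap K^\pm$.

A \emph{state} means a state on the Weyl algebra of the real symplectic space $\ccf/P\ccf$, with
\[
\sigma(F,F')=2\,\Im(F|\i GF'),\qquad W(F)W(F')=\e^{-\i\sigma(F,F')/2}W(F+F').
\]
It is \emph{stationary} if it is invariant under $W(F)\mapsto W(\tau_tF)$. It is \emph{regular} if each group $s\mapsto W(sF)$ is strongly continuous in its GNS representation. A regular stationary state $\omega$ is \emph{Hadamard} if the expectation values $\omega(\Psi\Psi^*)$ and $\omega(\Psi^*\Psi)$ of the charged field exist as distributions and form a Hadamard pair. Conversely, any pair $\Lambda_\pm$ arises in this way from the gauge invariant quasi-free stationary state
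\[
\omega(W(F))=\e^{-\mu(F,F)/2},\qquad \mu(F,F'):=(F|(\Lambda_++\Lambda_-)F'),
\]
see \cite{GW14}. This state is pure if and only if
\begin{equation}\label{pure}
\mu(F,F)=\sup\big\{|(F|\i GF')|^2:\ \mu(F',F')\leq1\big\}\quad\text{for all }F,
\end{equation}
see \cite{KW91,Ver97}.

\subsection{Spectral densities}

\begin{definition}
Let $\rho$ be a $\sigma$-finite positive Borel measure on $\R$. A \emph{spectral density} is a weakly measurable family of kernels $Q(E)\in\mathcal D'(\R^{2d})$ such that $P(E)Q(E)=Q(E)P(E)=0$ and such that for each $r$ there is $N$ with
\begin{equation}\label{temp}
\int\jb E^{-N}\|Q(E)\|_r\,\d\rho(E)<\infty .
\end{equation}
\end{definition}

A spectral density defines a bi-solution by
\[
u(t)=\int\e^{\i tE}Q(E)\,\d\rho(E),\qquad (F|uF')=\int(\hat F(E)|Q(E)\hat F'(E))\,\d\rho(E).
\]
The product $Q\,\d\rho$ is determined by $u$, and all our conditions depend on this product only. When several bi-solutions occur we use a common $\rho$, and `a.e.' refers to it.

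The next lemma is proved by the nuclearity argument familiar from generalized eigenfunction expansions \cite{Ber68}. It needs neither positivity nor an invariant Hilbert space.

\begin{lemma}\label{density}
\begin{enumerate}
\item A kernel $Q$ with $P(E)Q=QP(E)=0$ is smooth. Given $j,l,r$, there are $C,N$ independent of $E$ and $Q$ such that
\begin{equation}\label{ell}
\|Q\|_{C^j(B_r\times B_r)}\leq C\jb E^N\min\big\{\|Q\|_{H^{-l}(B_{r+1}\times B_{r+1})},\ \|Q\|_{r+1}\big\}.
\end{equation}
\item A bi-solution $u$ such that $(f|u(\cdot)f)\in\mathcal B(\R)$ for all $f\in\ccf(\R^d)$ has a spectral density.
\item A bi-solution is positive if and only if it has a spectral density with $Q(E)\geq0$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The kernel satisfies $LQ=\big((E-V(x))^2+(E-V(x'))^2\big)Q$, where $L=\epsilon^2_{(x)}+\overline{\epsilon^2_{(x')}}$ is elliptic on $\R^{2d}$ and independent of $E$. Each interior elliptic estimate gains two derivatives at the cost of a factor $C\jb E^2$. This gives smoothness and the first bound. The second follows, because for large $l$ the $H^{-l}$ norm of a kernel on a bounded set is controlled by its operator norm.

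2. By polarization $(f|u(t)g)=\int\e^{\i tE}\d\nu_{f,g}(E)$ with finite measures $\nu_{f,g}$. Restrict $f,g$ to the Fr\'echet space of test functions supported in a fixed compact set. Since $u$ is a distribution, $f\mapsto\nu_{f,g}$ and $g\mapsto\nu_{f,g}$ have closed graphs for the total variation norm. Thus $\nu$ is separately, hence jointly, continuous:
\[
\|\nu_{f,g}\|\leq C\|f\|_{C^l}\|g\|_{C^l},
\]
where $C,l$ depend on the compact set. By separability, all $\nu_{f,g}$ are absolutely continuous with respect to one finite measure $\rho$.

Fix $r$. Let $\chi\in\ccf$ equal $1$ on $B_r$, and let $(e_n)_{n\in\Z^d}$ be the Fourier basis of an open cube containing $\supp\chi$. Put $\gamma_{nn'}=\d\nu_{\chi e_n,\chi e_{n'}}/\d\rho$. Then
\[
h:=\sum_{n,n'}(\jb n\jb{n'})^{-l-d-1}|\gamma_{nn'}|\in L^1(\rho).
\]
So $Q(E):=\sum\gamma_{nn'}(E)\,e_n\otimes\overline{e_{n'}}$ has norm at most $Ch(E)$ in a fixed negative Sobolev space on $B_r\times B_r$. For $f\in\ccf(B_r)$ the series $f=\sum(e_n|f)\chi e_n$ converges in $\ccf$. Hence $\d\nu_{f,g}=(f|Q(E)g)\d\rho$ for $f,g\in\ccf(B_r)$.

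Testing on a countable dense set shows that, for a.e.\ $E$, the kernels obtained for different $r$ are compatible. In the same way $Pu=uP=0$ gives $P(E)Q(E)=Q(E)P(E)=0$ a.e. We put $Q=0$ on the exceptional set. Finally, \eqref{temp} follows from \eqref{ell}.

3. If $u$ is positive, each $(f|u(\cdot)f)$ is continuous and positive definite. Apply Bochner's theorem, part 2 and separability. The converse is clear.
\end{proof}

\subsection{Hadamard condition in terms of the density}

\begin{theorem}\label{sharp}
Let $u$ be a positive bi-solution with density $Q$. The following are equivalent:
\begin{enumerate}
\item $\wf(u)\subset K^+$;
\item $\int_{E\leq0}\jb E^N\|Q(E)\|_r\,\d\rho(E)<\infty$ for all $N$ and $r$;
\item $u=u'+u''$ with positive bi-solutions $u',u''$ such that $\supp\widehat{u'}\subset[0,\infty)\times\R^{2d}$ and $u''$ is smooth.
\end{enumerate}
The same holds for $K^-$, with the half-lines exchanged.
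\end{theorem}

\begin{proof}
$1\Rightarrow2$. Choose $\theta\in\ccf(\R)$ with $\hat\theta\geq\one_{[-1,1]}$, and a real $\chi\in\ccf(\R^d)$ equal to $1$ on $B_r$. The Fourier transform of $\theta(t)\chi(x)\chi(x')u$ at $(\xi,k,-k)$ is
\[
\int\hat\theta(\xi-E)\,(\chi\e^{\i kx}|Q(E)\chi\e^{\i kx})\,\d\rho(E).
\]
By \cite[Proposition 8.1.3]{Hor83} it decays rapidly in $(\xi,k)$ on the half-space $\xi\leq0$. The integrand is non-negative, and
\[
(2\pi)^{-d}\int(\chi\e^{\i kx}|Q\chi\e^{\i kx})\,\d k={\rm tr}(\chi Q\chi)\geq\|Q\|_r .
\]
Integrating over $k$ we obtain $\int_{|E-\xi|\leq1}\|Q\|_r\d\rho=O(\jb\xi^{-\infty})$ for $\xi\leq0$.

$2\Rightarrow3$. Split the integral defining $u$ at $E=0$ and use \eqref{ell}.

$3\Rightarrow1$. This is Wrochna's argument. The support condition implies $\wf(u')\subset\{\xi\geq0\}$ \cite[Lemma 2.10]{Wro12}, and \eqref{char} excludes $\xi=0$.
\end{proof}

\section{Existence of stationary states}\label{s3}

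The first of our two conditions is a stability property of the classical equation:
\begin{equation}\tag{S}
(f|G(\cdot)f)\in\mathcal B(\R)\quad\text{for all }f\in\ccf(\R^d).
\end{equation}
If it holds, then $\i G$ has a Hermitian spectral density by Lemma \ref{density}. \emph{From now on $Q$ denotes this density.} For the free massive field, $Q(E)$ has the sign of $E$. We measure the failure of this property by
\[
n_r(E):=\sup\big\{-{\rm sgn}(E)\,(f|Q(E)f):\ f\in L^2(B_r),\ \|f\|\leq1\big\}\geq0,
\]
where ${\rm sgn}(0):=1$. The second condition is
\begin{equation}\tag{H}
\int\jb E^Nn_r(E)\,\d\rho(E)<\infty\quad\text{for all }N\text{ and }r .
\end{equation}
No uniformity in $r$ is required.

\begin{theorem}\label{main}
Let $V,A_j,m$ be arbitrary real smooth functions on $\R^d$.
\begin{enumerate}
\item A regular stationary state exists if and only if {\rm(S)} holds.
\item A stationary Hadamard state exists if and only if {\rm(S)} and {\rm(H)} hold.
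\item Let $\alpha,\beta\in\R$. Two-point functions with
\begin{equation}\label{onesided}
\supp\hat\Lambda_+\subset[\alpha,\infty)\times\R^{2d},\qquad\supp\hat\Lambda_-\subset(-\infty,\beta]\times\R^{2d}
\end{equation}
exist if and only if {\rm(S)} holds, $Q(E)\leq0$ for a.e.\ $E<\alpha$, and $Q(E)\geq0$ for a.e.\ $E>\beta$. They are Hadamard.
\item There is a smallest pair of two-point functions if and only if {\rm(S)} holds and $Q(E)$ is semi-definite for a.e.\ $E$. This pair is Hadamard as soon as some stationary state is.
\end{enumerate}
In each case the state can be chosen pure and quasi-free.
\end{theorem}

The proof uses three lemmas. The first assumes nothing about the moments of the state.

\begin{lemma}\label{necessity}
If a regular stationary state exists, then {\rm(S)} holds.
\end{lemma}

\begin{proof}
We work in the GNS representation, with cyclic vector $\Omega$ and with unitaries $U_t$ which implement time translations and fix $\Omega$. Let $F,F'$ be test functions. By regularity there is $s>0$ such that $X=W(sF)$ and $Y=W(sF')$ satisfy $\|(X-1)\Omega\|,\|(Y-1)\Omega\|\leq\frac14$. The same bounds hold for $X^*$ and $Y^*$. Put
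\begin{align*}
h_1(t)&:=\omega\big(W(sF)W(s\tau_tF')\big)=(X^*\Omega|U_tY\Omega),\\
h_2(t)&:=\omega\big(W(s\tau_tF')W(sF)\big)=(Y^*\Omega|U_{-t}X\Omega).
\end{align*}
The function $h_1-1=((X^*-1)\Omega|U_tY\Omega)+(\Omega|U_t(Y-1)\Omega)$ has norm at most $\frac12$ in $\mathcal B(\R_{\rm disc})$, and so does $h_2-1$. Therefore the power series for $\log h_j$ converges in this Banach algebra, and $|\Im\log h_j|\leq\pi/6$.

The Weyl relations give $h_1=\e^{-\i g}h_2$, where $g(t)=s^2\sigma(F,\tau_tF')$. Hence
\[
g(t)=\i\big(\log h_1(t)-\log h_2(t)\big)+2\pi n(t),\qquad n(t)\in\Z,
\]
and $|g-2\pi n|\leq\pi/3$. As $g$ is continuous, $n$ is constant. Thus $g\in\mathcal B(\R_{\rm disc})$, and $g\in\mathcal B(\R)$ by Eberlein's theorem. Taking $F'=F$ and $F'=\i F$ we get $(F|G\tau_tF)\in\mathcal B(\R)$. Now use \eqref{fF}.
\end{proof}

The second lemma splits $Q(E)$ into two positive kernels. Positive parts of the commutator, cut off in time, were used in \cite{BF14}. To keep stationarity we use instead a weight in space which depends on the frequency.

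\begin{lemma}\label{split}
Assume {\rm(S)}. There are spectral densities $Q^\pm\geq0$ with $Q^+-Q^-=Q$ such that, a.e., $Q^-(E)=0$ if $Q(E)\geq0$ and $Q^+(E)=0$ if $Q(E)\leq0$. If {\rm(H)} holds, they can be chosen so that
\begin{equation}\label{rapid}
\int_{\pm E\geq0}\jb E^N\|Q^\mp(E)\|_r\,\d\rho(E)<\infty\quad\text{for all }N\text{ and }r.
\end{equation}
\end{lemma}

\begin{proof}
For $j\in\Z$ let $I_j=[j,j+1)$ and $M_{j,n}=1+\int_{I_j}\|Q\|_n\d\rho$. For fixed $n$ this is polynomially bounded in $j$. Given integers $r_j\geq0$ and numbers $\delta_j\in(0,1]$, to be chosen below, define $w_j:\R^d\to(0,1]$ by
\[
w_j=1\ \text{ on }B_{r_j},\qquad w_j=\delta_j4^{-n}M_{j,n}^{-1}\ \text{ on }B_n\setminus B_{n-1},\quad n>r_j .
\]
For $E\in I_j$ put $T_n(E)=\one_{B_n}w_jQ(E)w_j\one_{B_n}$. If $n>r_j$, then
\[
\|T_n(E)-T_{n-1}(E)\|\leq2\delta_j4^{-n}M_{j,n}^{-1}\|Q(E)\|_n .
\]
Hence for a.e.\ $E$ the sequence $T_n(E)$ converges in norm to a bounded self-adjoint operator $T(E)$, and
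\begin{equation}\label{tail}
\int_{I_j}\|T(E)-T_{r_j}(E)\|\,\d\rho\leq\delta_j .
\end{equation}
Since $w_j^{-1}$ is locally bounded, we can define measurable families of positive kernels by
\[
(f|Q^\pm(E)g):=(w_j^{-1}f|T(E)_\pm w_j^{-1}g),\qquad f,g\in\ccf(\R^d),\ E\in I_j .
\]
Their difference is $Q(E)$, and they vanish as claimed when $Q(E)$ is semi-definite. The vector $w_j^{-1}P(E)g$ lies in the null space of $T(E)$, hence in that of $T(E)_\pm$. So $Q^\pm(E)P(E)=0$, and $P(E)Q^\pm(E)=0$ by Hermiticity. It remains to control the dependence on $E$.

Under (S) alone, take $r_j=0$ and $\delta_j=1$. Then \eqref{tail} gives $\int_{I_j}\|Q^\pm\|_r\d\rho\leq(4^rM_{j,r})^2$, which implies \eqref{temp}.

Under (H), take $\delta_j=\e^{-|j|}$ and let $r_j$ be the largest $r\in\{0,\dots,|j|\}$ such that $\int_{I_j}n_r\d\rho\leq\jb j^{-r}$. Condition (H) implies $r_j\to\infty$ as $|j|\to\infty$. If $j\geq0$, $r\leq r_j$ and $E\in I_j$, then
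\[
\|Q^-(E)\|_r\leq\|T(E)_-\|\leq n_{r_j}(E)+\|T(E)-T_{r_j}(E)\| .
\]
Consequently $\int_{I_j}\|Q^-\|_r\d\rho\leq\jb j^{-r_j}+\e^{-|j|}=O(\jb j^{-\infty})$. The same holds for $Q^+$ when $j<0$. For fixed $r$ there remain finitely many $j$, for which the integrals are finite. This proves \eqref{rapid}. Together with $Q^+-Q^-=Q$ it gives \eqref{temp}.
\end{proof}

The third lemma is the standard purification procedure, see e.g.\ \cite{Ver97}.

\begin{lemma}\label{purify}
For every pair of two-point functions $\Lambda_\pm$ there is a pair $\Lambda'_\pm\leq\Lambda_\pm$ whose quasi-free state is pure.
\end{lemma}

\begin{proof}
In the Hilbert space defined by $\mu$ we have $(F|\i GF')=\mu(F,JF')$ with $-1\leq J\leq1$. The operator $J$ commutes with time translations, and $\Lambda_\pm$ is represented by $(1\pm J)/2$. Put $(F|\Lambda'_\pm F')=\mu(F,J_\pm F')$. As $0\leq J_\pm\leq(1\pm J)/2$, these are positive bi-solutions dominated by $\Lambda_\pm$. Their difference is $\i G$. Their sum $\mu(\cdot,|J|\cdot)$ satisfies \eqref{pure}, by the polar decomposition of $J$ and the density of test functions.
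\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition (S) is necessary in all four cases by Lemma \ref{necessity}, so we assume it. By Lemma \ref{density}, pairs of two-point functions correspond to pairs of densities $Q^\pm\geq0$ with $Q^+-Q^-=Q$. By Theorem \ref{sharp}, a pair is Hadamard if and only if \eqref{rapid} holds.

Lemma \ref{split} now gives part 1 and sufficiency in parts 2 and 3. For any pair we have $-Q^-\leq Q\leq Q^+$. So \eqref{rapid} implies (H), and \eqref{onesided} implies the sign conditions of part 3. Clearly \eqref{onesided} implies \eqref{rapid}. Both properties pass to smaller pairs, so Lemma \ref{purify} yields pure states.

We turn to part 4. If $Q(E)$ is semi-definite a.e., the pair of Lemma \ref{split} equals $(Q,0)$ or $(0,-Q)$ at a.e.\ $E$, and is therefore the smallest. Conversely, let $Q^\pm$ be the smallest pair, and suppose that both are non-zero on a set of positive measure. Then there are test functions $f_\pm$ and a set $Z$ of positive measure on which $(f_\pm|Q^\pm f_\pm)>0$. On $Z$ put
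\[
\varphi_\pm=(f_\pm|Q^\pm f_\pm)^{-1/2}Q^\pm f_\pm\neq0 .
\]
By the Cauchy-Schwarz inequality, $Q^\pm\geq|\varphi_\pm)(\varphi_\pm|$. For $c\in\C$ let $\Delta_c$ vanish outside $Z$, and on $Z$ let
\[
\Delta_c=|c|^2\Big(|\varphi_+)(\varphi_+|+|\varphi_-)(\varphi_-|\Big)+\sqrt{1+|c|^2}\,\Big(c\,|\varphi_-)(\varphi_+|+\bar c\,|\varphi_+)(\varphi_-|\Big).
\]
Both kernels $|\varphi_\pm)(\varphi_\pm|+\Delta_c$ are of the form $|\varphi)(\varphi|$. So $Q^\pm+\Delta_c$ is another pair, and minimality gives $\Delta_c\geq0$ a.e. Divide by $|c|$ and let $c\to0$ along sequences in the directions $\pm1,\pm\i$. We obtain $|\varphi_-)(\varphi_+|=0$ a.e.\ on $Z$, a contradiction. Hence for a.e.\ $E$ one of $Q^\pm(E)$ vanishes, and $Q(E)$ is semi-definite.
\end{proof}

\section{Overcritical potentials}\label{s4}

\subsection{Bounded electric potentials}

Let $V$ be bounded, with $A_j$ and $m$ arbitrary. For $\phi(t)=G(t)f$, the time derivative of
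\[
\|\partial_t\phi\|^2+(\phi|\epsilon^2\phi)+\|\phi\|^2
\]
is bounded by a constant multiple of this quantity, which therefore grows at most exponentially. Thus
\[
r_f(z):=\int_0^\infty\e^{-\i zt}(f|G(t)f)\,\d t
\]
is holomorphic and bounded in some half-plane $\Im z<-C_0$.

\begin{theorem}\label{bounded}
Let $V$ be bounded. The following are equivalent:
\begin{enumerate}
\item a regular stationary state exists;
\item condition {\rm(S)} holds;
\item there is a pure quasi-free stationary Hadamard state satisfying \eqref{onesided} with $\alpha=\inf V$ and $\beta=\sup V$.
\end{enumerate}
They hold if every $r_f$ extends holomorphically to $\{\Im z<0\}$ and the extension is bounded on bounded subsets.
\end{theorem}

\begin{proof}
Take the Friedrichs extension of $\epsilon^2$ and define $P(z)$ on its domain. We have
\[
\Im(v|P(z)v)=-2\,\Im z\ (v|(\Re z-V)v).
\]
In the quadrant $\{\Re z>\sup V,\ \Im z<0\}$ this form is strictly positive. So $P(z)$ has a holomorphic inverse there, with
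\begin{equation}\label{herglotz}
\Im(f|P(z)^{-1}f)\leq0,\qquad\|P(z)^{-1}\|\leq\big(2|\Im z|(\Re z-\sup V)\big)^{-1}.
\end{equation}
In the quadrant $\{\Re z<\inf V,\ \Im z<0\}$ the analogous statements hold, with the opposite sign of the imaginary part. For $\Im z<-C_0$ the integral $v=\int_0^\infty\e^{-\i zt}G(t)f\d t$ converges in the form domain and solves $P(z)v=f$. Hence, whenever $r_f$ extends to the lower half-plane, it equals $(f|P(z)^{-1}f)$ in both quadrants.

Assume (S). Then $r_f$ extends, and $(f|\i G(t)f)=\int\e^{\i tE}\d\nu_f(E)$ with
\begin{equation}\label{bv}
\nu_f=-\pi^{-1}\Im r_f(\,\cdot-\i0).
\end{equation}
By \eqref{herglotz}, $\nu_f\geq0$ on $(\sup V,\infty)$, and similarly $\nu_f\leq0$ on $(-\infty,\inf V)$. Parts 1 and 3 of Theorem \ref{main} now give the equivalences.

Under the last hypothesis, \eqref{herglotz} gives $|r_f(z)|\leq C(1+|\Im z|^{-1})$ in the whole lower half-plane. So $(f|\i G(t)f)$ is a tempered distribution, and it is the transform of the distribution \eqref{bv}. The latter is a locally bounded function which has the sign of $E$ for large $|E|$. Thus $E\nu_f$ is, up to a finite measure, a positive measure. Its transform $D_t(f|\i G(t)f)$ is continuous, so it is finite by Bochner's theorem. Hence $\nu_f$ is finite and (S) holds.
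\end{proof}

\begin{corollary}
Let $d=1$, $A=0$, $m\geq0$ constant, and $V(x)=v\tanh x$ with any $v>0$. Then a pure quasi-free stationary Hadamard state exists.
\end{corollary}

\begin{proof}
For $\Im z<0$ put $\kappa_\pm=(m^2-(z\mp v)^2)^{1/2}$ with $\Re\kappa_\pm>0$. Let $\lambda=(\frac14-v^2)^{1/2}$ and $\kappa=\frac12(1+\kappa_++\kappa_-)$. The equation $P(z)\varphi=0$ is hypergeometric, and its solutions decaying at $\pm\infty$ are
\[
\varphi_\pm=(1+\e^{2x})^{-\kappa_+/2}(1+\e^{-2x})^{-\kappa_-/2}\,{}_2F_1\big(\kappa+\lambda,\kappa-\lambda;1+\kappa_\pm;(1+\e^{\pm2x})^{-1}\big).
\]
Their Wronskian is
\[
\varphi_-'\varphi_+-\varphi_-\varphi_+'=\frac{2\,\Gamma(1+\kappa_+)\Gamma(1+\kappa_-)}{\Gamma(\kappa+\lambda)\Gamma(\kappa-\lambda)} .
\]
Since $|\Re\lambda|<\frac12\leq\Re\kappa$, it has no zeros for $\Im z\leq0$. The Green function of $P(z)$, and with it $r_f$, is therefore holomorphic in the lower half-plane and continuous up to the real axis.
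\end{proof}

For $v>m$ this step is in the regime of the Klein paradox, and it is not covered by \cite{Wro12}.

\subsection{Potentials of finite index}

The \emph{index} of a Hermitian form is the supremum of the dimensions of its negative definite subspaces. For real $c$ we regard $P(c)$ as a form on $\ccf(\R^d)$.

\begin{theorem}\label{index}
Suppose that $P(c)$ has finite index for two different real numbers $c$. The following are equivalent:
\begin{enumerate}
\item a regular stationary state exists;
\item every solution of $P\phi=0$ with Cauchy data in $\ccf$ is bounded on each set $\R\times B_r$;
\item there is a pure quasi-free stationary Hadamard state satisfying \eqref{onesided} for some $\alpha,\beta$.
\end{enumerate}
\end{theorem}

The averaging step in the proof is Sz.-Nagy's unitarization trick. For related results see \cite{Sas94} on functions with finitely many negative squares and \cite{Bro83} on quantization in Krein spaces.

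\begin{proof}
The implication $3\Rightarrow1$ is trivial. If 1 holds, then $\i GF=\int\e^{\i tE}Q(E)\hat F(E)\d\rho$, and 2 follows from \eqref{temp} and \eqref{ell}.

Assume 2, and let $c$ be one of the two numbers. The Hermitian form
\[
q_c(F,F'):=(F|\i G(D_t-c)F')
\]
is invariant under $\tau_t$. For $\phi=GF$, formula \eqref{green} and the equation $(D_t-V)^2\phi=\epsilon^2\phi$ give
\[
q_c(F,F)=\Big[\|(D_t-c)\phi\|^2+(\phi|P(c)\phi)\Big]_{t=0}.
\]
So $q_c$ has finite index $\kappa$. Choose $F_1,\dots,F_\kappa$ with $q_c(F_i,F_j)=-\delta_{ij}$. The form $q_c$ is non-negative on their orthogonal complement, which means that
\[
q_c(F,F)+\sum_i|q_c(F_i,F)|^2\geq0\quad\text{for all }F.
\]
By 2, the functions $t\mapsto q_c(F_i,\tau_tF)$ are bounded. Let $\mathcal M$ be a translation invariant mean on $\R$, and put
\[
p(F,F'):=\mathcal M_t\sum_i\overline{q_c(F_i,\tau_tF)}\,q_c(F_i,\tau_tF').
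\]
Both $p$ and $q_c+p$ are invariant non-negative forms. Thus the continuous function $q_c(F,\tau_tF)$ is a difference of positive definite functions, and it lies in $\mathcal B(\R)$ by Eberlein's theorem. If $c'$ is the other number, then $q_c-q_{c'}=(c'-c)(\cdot|\i G\,\cdot)$. So (S) follows from \eqref{fF}.

We now have $q_c(F,F')=\int(E-c)(\hat F|Q\hat F')\d\rho$. Let $Z$ be the set of $E$ for which $(E-c)Q(E)\geq0$ fails. Suppose that $Z$ contains disjoint sets $Z_0,\dots,Z_\kappa$ of positive measure. After shrinking them, they are bounded and there are test functions $f_i$ with $(E-c)(f_i|Q(E)f_i)<0$ on $Z_i$. Choose $\theta_i\in\ccf(\R)$ such that $\hat\theta_i$ approximates $\one_{Z_i}$ in $L^2$ of the tempered measure $\sum_{j,l}|(E-c)(f_j|Qf_l)|\d\rho$. The matrix $q_c(\theta_i\otimes f_i,\theta_j\otimes f_j)$ then approximates a negative definite diagonal matrix of size $\kappa+1$, which is impossible.

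Hence $Z$ consists, up to a null set, of at most $\kappa$ points. Part 3 of Theorem \ref{main} applies.
\end{proof}

\begin{remark}\label{compare}
In \cite{Wro12} it is assumed that $\epsilon$ is strictly positive and that $V\epsilon^{-1}=c_0+c_1$ with $\|c_0\|<1$ and $c_1$ compact. For small $c$ we then have $\|c_0-c\epsilon^{-1}\|<1$. So $\|(V-c)f\|\leq\|\epsilon f\|$ on a subspace of finite codimension, and Theorem \ref{index} applies.

Suppose that the Krein space generator $b$ used there has a non-real eigenvalue, as happens for deep wells \cite{SSW40}. By density, some matrix element of $(b-z)^{-1}$ between compactly supported smooth data has a non-real pole. The corresponding matrix element of $\e^{\i tb}$ is then unbounded, so there is no regular stationary state. In this case the smooth remainder in the overcritical construction of \cite{Wro12} cannot be removed, and the distributions found there do not give a state with the full commutation relations. A similar obstruction for a Robin boundary condition is observed in \cite{FPD26}.
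\end{remark}

\begin{remark}
One value of $c$ is not enough, and in general (S) cannot be replaced by local boundedness. For the free massless field in $d=1$ we have $P(0)\geq0$, and all solutions with data in $\ccf$ are bounded. However, $(f|G(t)f)\to\pm\frac12|\int f|^2$ as $t\to\pm\infty$, whereas an element of $\mathcal B(\R)$ has equal mean values at $\pm\infty$.
\end{remark}

\section{Constant electric field}\label{s5}

Write $x=(x_1,y)$ with $y\in\R^{d-1}$. In this section $V=x_1$, $A_1=0$, and $A_2,\dots,A_d,m$ depend on $y$ only. Any non-zero field strength reduces to this one by scaling and reflection. We have $\epsilon^2=-\partial_1^2+h$, where the transverse operator $h\geq0$ acts on $L^2(\R^{d-1})$; we take its Friedrichs extension. For $d=1$ it is the number $m^2$.

\begin{theorem}\label{constant}
Pure quasi-free stationary states exist, but no two-point functions satisfy \eqref{onesided}. Moreover:
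\begin{enumerate}
\item If $h$ has an eigenvalue, there is no stationary Hadamard state. This is the case for $d=1$, and for $d=3$ with constant mass and a constant non-zero magnetic field along the $x_1$-axis.
\item If $d\geq2$, $A=0$ and $m\geq0$ is constant, there is a pure quasi-free stationary Hadamard state.
\end{enumerate}
\end{theorem}

The mechanism in part 1 is superradiance, as in \cite{KW91}: a wave of large frequency $E$ is reflected near $x_1=E$ and comes back amplified. In part 2 the wave is amplified too, but it spreads transversally, so that only a small part of it returns to a given ball.

\subsection{The spectral density}

We first take $d=1$ and $m^2=2a$. Let $\psi=\psi_a$ and $R=R(a)$ be the parabolic cylinder function and the reflection coefficient of Appendix \ref{app}.

\begin{lemma}\label{oned}
For $d=1$, $\i G$ has a density $Q_a$ with respect to Lebesgue measure, and
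\begin{equation}\label{Qbounds}
\int|(f|Q_a(E)f)|\,\d E\leq C\|f\|^2,\qquad|(f|Q_a(E)f)|\leq C\|f\|_{H^1}^2,
\end{equation}
with $C$ independent of $a\geq0$ and $E$. With $X=\int\psi(E-x)f(x)\d x$ and $Y=\int\overline{\psi(E-x)}f(x)\d x$,
\begin{equation}\label{Qa}
4\pi(f|Q_a(E)f)=|X|^2+|Y|^2+2\,\Re(R\,\overline YX)=|Y+RX|^2-\e^{-2\pi a}|X|^2 .
\end{equation}
\end{lemma}

\begin{proof}
A tilde denotes the unitary Fourier transform in $x$. The equation becomes
\[
(\partial_t+\partial_k)^2\tilde\phi+(k^2+2a)\tilde\phi=0 .
\]
Let $u''+(k^2+2a)u=0$ with $u(0)=(2M)^{-1/2}$ and $u'(0)=\i(M/2)^{1/2}$, where $M=\max(1,\sqrt{2a})$. The function $|u|^2+|u'|^2/(k^2+2a)$ decreases with $|k|$. Using this from $k=0$ if $2a\geq1$, and from $k=\pm1$ otherwise, we see that $u$ is bounded uniformly in $a$. Since $u'\bar u-\bar u'u=\i$, the solution $\phi(t)=G(t)f$ is given by
\[
\i\tilde\phi(t,k+t)=\big(u(k+t)\overline{u(k)}-\overline{u(k+t)}u(k)\big)\tilde f(k).
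\]
Hence $\|G(t)\|\leq C$ on $L^2$. By Plancherel's theorem, $(f|\i G(t)f)=\int\e^{\i tE}(f|Q_a(E)f)\d E$ with
\[
2\pi(f|Q_a(E)f)=\Big|\int\e^{\i kE}\bar u\tilde f\,\d k\Big|^2-\Big|\int\e^{\i kE}u\tilde f\,\d k\Big|^2 .
\]
This proves \eqref{Qbounds}.

For $\Im z>0$, the function $v=-\int_{-\infty}^0\e^{-\i zt}G(t)f\d t$ is in $L^2$, solves $P(z)v=f$, and satisfies $(f|v)=\int(E-z)^{-1}(f|Q_a(E)f)\d E$. By \eqref{A1}, the only solutions of $P(z)\varphi=0$ which are square integrable at $-\infty$, respectively $+\infty$, are the multiples of $\psi(z-x)$, respectively $\psi^*(x-z)$. By \eqref{A2}, the map $f\mapsto v$ therefore has the symmetric kernel
\[
\tfrac\i2\,\psi\big(z-\min(x,x')\big)\,(\psi^*+R\psi)\big(z-\max(x,x')\big).
\]
This is continuous up to the real axis. Stieltjes inversion gives
\[
Q_a(E;x,x')=\tfrac1{2\pi}\,\Re\Big(\psi(E-x)\overline{\psi(E-x')}+R\,\psi(E-x)\psi(E-x')\Big),
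\]
which is \eqref{Qa}, because $|R|^2=1+\e^{-2\pi a}$.
\end{proof}

For general $d$ we diagonalize $h/2$, with spectral parameter $a$. Then $G(t)$ is a direct integral of the one-dimensional propagators. By \eqref{Qbounds}, condition (S) holds, and $Q(E)$ is the direct integral of the $Q_a(E)$.

The reflection $(t,x_1)\mapsto(-t,-x_1)$ preserves $P$ and changes the sign of $G$. If $\Pi$ denotes the reflection of $x_1$, it follows that
\begin{equation}\label{odd}
Q(-E)=-\Pi Q(E)\Pi .
\end{equation}
By \eqref{Qa}, every $Q(E)$ is a translate of $Q(0)$. In particular $Q(0)\neq0$, so $Q(0)$ is indefinite by \eqref{odd}, and so is every $Q(E)$. The first sentence of Theorem \ref{constant} now follows from Theorem \ref{main}. It remains to decide (H).

\subsection{Non-existence}

\begin{proof}[Proof of part 1 of Theorem \ref{constant}]
Let $a_0$ be an eigenvalue of $h/2$. Fix $\theta\in\ccf(-1,1)$ with $\int\theta=1$, and for large $E$ consider
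\[
f_E(x_1)=E^{1/2}\theta(x_1)\big(c_1\overline{\psi_{a_0}(E-x_1)}+c_2\psi_{a_0}(E-x_1)\big).
\]
Compute $X$ and $Y$ for $f_E$ at $a=a_0$. By \eqref{A4} and non-stationary phase, the linear map $(c_1,c_2)\mapsto E^{1/2}(X,Y)$ tends to the identity as $E\to\infty$. So there are bounded $c_1(E),c_2(E)$ for which $X=E^{-1/2}$ and $Y=-RX$. Then
\[
(f_E|Q_{a_0}(E)f_E)=-c/E,\qquad\|f_E\|\leq C,\qquad\|f_E\|_{H^1}\leq CE,
\]
where $c=\e^{-2\pi a_0}/4\pi$. Furthermore, $|(f_E|Q_a(E)f_E)|$ is at most $C/E$ for $a\leq E^{1/2}$, by \eqref{Qa} and \eqref{A4}. It is at most $CE^2$ for all $a$, by \eqref{Qbounds}.

Given $\delta>0$, choose a unit vector $g\in\ccf(\R^{d-1})$ so close to an eigenvector that its spectral measure $\mu_g$ for $h/2$ satisfies $\mu_g(\{a_0\})\geq1-\delta$. For $d=1$ take $g=1$. All moments of $\mu_g$ are finite, so
\[
(f_E\otimes g|Q(E)\,f_E\otimes g)=\int(f_E|Q_a(E)f_E)\,\d\mu_g(a)\leq\frac{-c(1-\delta)+C\delta}{E}+O(E^{-\infty}).
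\]
Fix $\delta$ small. Then there are $r$ and $c'>0$ with $n_r(E)\geq c'/E$ for all large $E$, and (H) fails.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of part 2 of Theorem \ref{constant}]
Fix $r$. By \eqref{odd} it suffices to prove that
\begin{equation}\label{goal}
(f|Q(E)f)\geq-O(E^{-\infty})\quad\text{as }E\to+\infty,
\end{equation}
uniformly for $f\in\ccf(B_r)$ with $\|f\|\leq1$. Let $f_p(x_1)$ be the unitary Fourier transform of $f$ in $y$, and let $a=a(p)=(m^2+p^2)/2$. Then
\[
(f|Q(E)f)=\int(f_p|Q_{a(p)}(E)f_p)\,\d p .
\]
Choose $\chi\in\ccf(\{|p|<2\})$ with $0\leq\chi\leq1$ and $\chi=1$ for $|p|\leq1$. Put $\chi_E(p)=\chi(E^{-1/4}p)$, and split the integral by means of $1=(1-\chi_E^2)+\chi_E^2$.

\emph{Step 1: large transverse momenta.} For $E\geq r$, \eqref{Qa} and \eqref{A3} give
\[
(f_p|Q_a(E)f_p)\geq-C\e^{-\pi a/2}\|f_p\|^2 .
\]
On the support of $1-\chi_E^2$ we have $a\geq E^{1/2}/2$. So this part of the integral satisfies \eqref{goal}.

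\emph{Step 2: localization of the two waves.} Let $e_\pm(x_1,p)$ be the solutions of
\[
e''+\big((E-x_1)^2-m^2-p\cdot p\big)e=0,\qquad e_\pm(0)=1,\quad e_\pm'(0)=\mp\i E .
\]
They are entire in $p$, and complex conjugates of each other for real $p$. For $|x_1|\leq r$ and complex $|p|\leq E^{1/2}$ the equation has the form $e''+E^2e=O(E)e$. So $e_\pm=O(1)$ there, by Duhamel's formula and Gronwall's inequality. By Cauchy's estimates, the functions $p\mapsto\chi(p)e_\pm(x_1,E^{1/4}p)$ form a bounded set in $\ccf$. Hence the Fourier multiplier $\chi_Ee_\pm(x_1,\cdot)$ is the convolution in $y$ with a function whose $L^1$ norm is $O(1)$, and is $O(E^{-\infty})$ outside the unit ball.

Let $v_\pm(y)$ be the functions with Fourier transforms $\chi_E(p)\int e_\pm(x_1,p)f_p(x_1)\d x_1$. We conclude that
\begin{equation}\label{loc}
\|v_\pm\|=O(1),\qquad\|\one_{|y|>r+1}v_\pm\|=O(E^{-\infty}).
\end{equation}
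Comparing Cauchy data at $x_1=0$ by means of \eqref{A4}, we find on $\supp\chi_E$
\[
\psi_a(E-x_1)=E^{-1/2-\i a}\e^{\i E^2/2}\big((1+O(E^{-1}))e_++O(E^{-1})e_-\big),
\]
with coefficients independent of $x_1$. Insert this and its complex conjugate into \eqref{Qa}. The result is
\begin{equation}\label{low}
4\pi E\int\chi_E^2\,(f_p|Q_a(E)f_p)\,\d p=(1+O(E^{-1}))\big(\|v_+\|^2+\|v_-\|^2\big)+2\,\Re(v_-|\Theta_Ev_+).
\end{equation}
Here $\Theta_E$ is the Fourier multiplier, of norm at most $\sqrt2$, with symbol
\[
\chi_E(p/2)\,\vartheta(p),\qquad\vartheta(p):=\e^{\i E^2}R(a)E^{-2\i a}.
\]

\emph{Step 3: transverse spreading.} We claim that
\begin{equation}\label{spread}
\|\one_{|y|\leq r+1}\Theta_E\one_{|y|\leq r+1}\|\to0\quad\text{as }E\to\infty .
\end{equation}
This operator does not change if the convolution kernel of $\Theta_E$ is multiplied by a test function equal to $1$ for $|y|\leq2r+2$. Its norm is therefore at most
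\[
\sup_{p_0}\Big|\int\eta(p_0-p)\,\chi_E(p/2)\,\vartheta(p)\,\d p\Big|,
\]
where $\eta$ is a fixed Schwartz function. Insert $1=\chi(p/\delta)+(1-\chi(p/\delta))$. The first term contributes $O(\delta^{d-1})$. For the second put $\ell=R'(a)/R(a)-2\i\log E$. On the support of the integrand $a\leq CE^{1/2}$, so \eqref{A5} gives $|\ell|\geq\log E$ and $|\partial_a\ell|\leq C$ for large $E$. Moreover
\[
\vartheta=\ell^{-1}|p|^{-2}\,p\cdot\nabla_p\vartheta .
\]
One integration by parts bounds the second term by $C_\delta/\log E$, uniformly in $p_0$. Let $E\to\infty$ and then $\delta\to0$. Since $d\geq2$, this proves \eqref{spread}.

By \eqref{loc} and \eqref{spread}, $|(v_-|\Theta_Ev_+)|\leq o(1)\|v_+\|\|v_-\|+O(E^{-\infty})$. So \eqref{low} is bounded below by $-O(E^{-\infty})$. This proves \eqref{goal}, hence (H), and Theorem \ref{main} provides the state.
\end{proof}

\section{Discussion and outlook}\label{s6}

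There are exactly two obstructions to a stationary Hadamard state in a smooth static potential. The failure of (S) is a classical instability or an infrared divergence, and it rules out all regular stationary states. The failure of (H) is superradiance at arbitrarily high frequencies, visible in a fixed bounded region, and it requires an unbounded electric potential. The constant field shows that the second obstruction can occur without the first. It also shows that a stationary Hadamard state may exist although no state has one-sided frequency supports.

Both conditions concern the classical propagator, and checking them for a given potential is a problem in spectral theory. It would be interesting to find the growth rates of $V$ at which (H) starts to fail. Theorem \ref{constant} suggests that they depend on the dimension. Another question is the size of the current in the states of part 2 of that theorem, since our construction gives no explicit bounds at spatial infinity. We have not considered singular or time-dependent potentials, nor spacetimes with ergoregions, where $P(E)$ ceases to be elliptic.

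\appendix
\section{Parabolic cylinder functions}\label{app}

The classical facts on Weber's function $D_\nu$ used below can be found in \cite[Chapter 12]{DLMF}. For $a\geq0$ let $\nu=-\frac12-\i a$ and $\zeta=\sqrt2\,\e^{-\i\pi/4}$. Define entire functions
\[
\psi(s)=\psi_a(s):=\zeta^{-\nu}D_\nu(\zeta s),\qquad\psi^*(s):=\overline{\psi(\bar s)} .
\]
Both solve $\psi''+(s^2-2a)\psi=0$. One has $\psi'\psi^*-\psi(\psi^*)'=2\i$, and
\begin{equation}\label{A1}
\psi(s)\sim s^\nu\e^{\i s^2/2}\quad\text{as }\Re s\to+\infty\text{ with }\Im s\text{ bounded}.
\end{equation}
The connection formula
\[
D_\nu(-w)=\e^{\i\pi\nu}D_\nu(w)+\frac{\sqrt{2\pi}}{\Gamma(-\nu)}\,\e^{\i\pi(\nu+1)/2}D_{-\nu-1}(\i w)
\]
gives, after complex conjugation,
\begin{equation}\label{A2}
\psi^*(-s)=\i\e^{\pi a}\big(\psi^*(s)+R\psi(s)\big),\qquad R(a):=\frac{-\i\sqrt{2\pi}\,2^{-\i a}\e^{-\pi a/2}}{\Gamma(\frac12-\i a)} .
\end{equation}
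From $|\Gamma(\frac12-\i a)|^2=\pi/\cosh\pi a$ we get $|R|^2=1+\e^{-2\pi a}$. The standard bounds for $\Gamma'/\Gamma$ and its derivative give
\begin{equation}\label{A5}
|R'/R|\leq\log(1+a)+C,\qquad|(R'/R)'|\leq C .
\end{equation}
In the integral representation
\[
D_\nu(w)=\frac{\e^{-w^2/4}}{\Gamma(-\nu)}\int_0^\infty t^{-\nu-1}\e^{-wt-t^2/2}\,\d t
\]
take $w=\zeta s$ with $s\geq0$. Since $|\zeta^{-\nu}|=2^{1/4}\e^{\pi a/4}$ and $|\Gamma(-\nu)|^{-1}\leq\e^{\pi a/2}$, we obtain
\begin{equation}\label{A3}
|\psi_a(s)|\leq C\e^{3\pi a/4},\qquad s\geq0,\ a\geq0 .
\end{equation}
Finally, as $s\to+\infty$, uniformly for $0\leq a\leq Cs^{1/2}$,
\begin{equation}\label{A4}
\psi_a(s)=s^\nu\e^{\i s^2/2}\big(1+O(s^{-1})\big),\qquad\psi_a'(s)=\i s^{\nu+1}\e^{\i s^2/2}\big(1+O(s^{-1})\big).
\end{equation}
To see this, put $k=(s^2-2a)^{1/2}=s\,(1+O(a/s^2))$. It has a primitive $\Phi=s^2/2-a\log s+O(a^2/s^2)$. By the Liouville-Green theorem \cite[Chapter 6, Theorem 2.2]{Olv74}, $\psi$ and $\psi'$ equal $k^{-1/2}\e^{\i\Phi}$ and $\i k^{1/2}\e^{\i\Phi}$ up to a relative error of order
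\[
|k'|k^{-2}+\int_s^\infty\big|k^{-1/2}(k^{-1/2})''\big|=O(s^{-2}).
\]

\end{document}
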